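\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{qst}[equation]{Question}
\newtheorem{cons}[equation]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
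\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcY}{\mathcal{Y}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Weights and Monodromy for Local Systems over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stalks of a geometrically irreducible $\ell$-adic local system on a variety over a local field need not satisfy the weight-monodromy property. This happens already in rank two, and also for $\ell=p$. For $\ell\neq p$ we prove a sharp bound on the Frobenius weights of such stalks, together with a converse for sums of Tate twists.
\end{abstract}

\maketitle
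\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Purity over finite fields}
Let $\mcL$ be an irreducible $\Qlb$-local system on a smooth curve over a finite field of characteristic $p\neq\ell$. By a theorem of L.~Lafforgue \cite{Laf}, conjectured by Deligne \cite[1.2.10]{Del}, a twist of $\mcL$ is pure. At a point at infinity, $\mcL$ defines a Galois representation of a local field, and Deligne proved that its monodromy filtration is then a shift of its weight filtration \cite[1.8.4]{Del}. We call a representation with this property \emph{pure}. No geometric origin is assumed here: irreducibility is enough.

The weight-monodromy conjecture predicts that the cohomology groups of a smooth projective variety over any local field are pure. In mixed characteristic it is known only in special cases, such as that of complete intersections in toric varieties \cite{Sch}.

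\subsection{The situation over a local field}
Now let $X$ be a smooth, geometrically connected variety over a local field $K$ of residue characteristic $p$. Local systems on $X$ are known to share several properties with those coming from geometry. If $\car K=0$, Petrov \cite{Pet} showed that every geometrically irreducible $p$-adic local system is de Rham up to a twist. Liu and Zhu \cite{LZ} showed that being de Rham propagates from one stalk to all the others, and Diao, Moon and Yao \cite{DMY} recently proved a $p$-adic monodromy theorem over projective curves. For $\ell\neq p$ and in the case of good reduction, one can pass to the special fiber and use Lafforgue's work, as in \cite{Lit}. Betts and Litt \cite{BL} proved a weight-monodromy theorem for unipotent fundamental groups, whatever the reduction. This leads to the following analogue of Deligne's purity conjecture.

\begin{qst}\label{qst}
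Let $\mcL$ be a geometrically irreducible $\ell$-adic local system on $X$, de Rham if $\ell=p$. Is the stalk of $\mcL$ at every closed point pure?
\end{qst}

A positive answer would give the weight-monodromy conjecture for the vanishing cohomology of every smooth hyperplane section over a $p$-adic field. For local systems defined over a number field, a positive answer is predicted by the relative Fontaine--Mazur conjecture of \cite{LZ,Pet} together with the weight-monodromy conjecture. We know of no place where the local question is put forward as a conjecture, and of no earlier answer to it.

\subsection{An impure stalk}
The answer is negative, for every $K$ and every $\ell$ (see Section~\ref{sec:example}).

\begin{thm}\label{thm:A}
Let $\pi$ be a uniformizer of $K$ and let $X=\A^1_K\setminus\{0,1728,\pi^{-2}\}$. For every prime $\ell\neq\car K$ there is a $\Z_\ell$-local system $\LL$ of rank two on $X$ with the following properties.
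\begin{enumerate}
\item\label{A1} Its determinant is $\Z_\ell(1)$ and its geometric monodromy is Zariski dense in $\SL_2$.
\item\label{A2} Its stalk at any closed point $x$ is the Tate module of an elliptic curve or of a $1$-motive $[\Z\to\G_m]$ over $K(x)$, which does not depend on $\ell$.
\item\label{A3} Its stalk at $x$ is pure if and only if $|x|\neq|\pi|^{-4}$. There is a point $x_0\in X(K)$ with $\LL_{x_0}\simeq\Z_\ell\oplus\Z_\ell(1)$.
\end{enumerate}
\end{thm}

In particular, purity does not propagate from one stalk to the others. Good reduction of the base does not help either (see Section~\ref{sec:belyi}).

\begin{cor}\label{cor:belyi}
Let $\ell$ be any prime. Over some finite extension of $\Q_p$ there is a geometrically irreducible $\Qlb$-local system on $\PP^1\setminus\{0,1,\infty\}$, de Rham if $\ell=p$, having a stalk which is not pure.
\end{cor}

The Tate module of a Tate curve with parameter $u$ is the Kummer extension attached to $u$, whose monodromy operator is the valuation of $u$. The Tate curve exists only for $|u|<1$, but the Kummer extension makes sense for every $u$. We cut the modular curve near its cusp and continue the local system as a Kummer extension over a disc in which $|u|$ takes the value $1$.

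\subsection{What remains of purity}
Let $w_1\geq\dots\geq w_r$ be the Frobenius weights of a pure representation and let $\mu$ be their mean. Then
\begin{equation}\label{eq:bound}
(w_1-\mu)+\dots+(w_d-\mu)\leq d(r-d)\qquad\text{for all } 0\leq d\leq r,
\end{equation}
with equality throughout when the monodromy operator has a single Jordan block. This consequence of purity does follow from irreducibility (see Section~\ref{sec:bound}).

\begin{thm}\label{thm:B}
Let $\ell\neq p$ and let $\mcL$ be a geometrically irreducible $\Qlb$-local system of rank $r$ on a smooth, geometrically connected variety over $K$. Let $x$ be a closed point.
\begin{enumerate}
\item\label{B1} The weights of $\mcL_x$ satisfy \eqref{eq:bound}.
\item\label{B2} If $r=2$, then either the two weights of $\mcL_x$ are equal, or the ratio of the two Frobenius eigenvalues is $q_x^{\pm1}$ times a root of unity. Here $q_x$ is the cardinality of the residue field of the local field $K(x)$.
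\end{enumerate}
\end{thm}

Thus in rank two, purity can only fail as it does in Theorem~\ref{thm:A}, through the vanishing of the monodromy operator. There is no hypothesis on reduction, so for a local system defined over a number field Theorem~\ref{thm:B} applies at every finite place not dividing $\ell$.

The stalk of $\Sym^{r-1}\LL$ at $x_0$ has trivial monodromy operator and achieves equality in \eqref{eq:bound} for all $d$. More precisely, we have the following converse (see Section~\ref{sec:tate}).

\begin{thm}\label{thm:C}
Let $\ell\neq p$ and let $n_1\leq\dots\leq n_r$ be integers with sum $\binom r2$. The following are equivalent.
\begin{enumerate}
\item\label{C1} Over some finite extension of $K$, the representation $\Q_\ell(n_1)\oplus\dots\oplus\Q_\ell(n_r)$ is a stalk of a geometrically irreducible local system on a smooth, geometrically connected variety.
\item\label{C2} One has $n_1+\dots+n_d\geq\binom d2$ for all $d$.
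\end{enumerate}
In this case the variety can be taken to be an open subset of $\PP^1$.
\end{thm}

For example, $\Q_\ell\oplus\Q_\ell(2)^{\oplus3}$ occurs. Its weights are not symmetric about their mean, so it is not even the semisimplification of a pure representation.

\begin{rmk}
These results neither prove nor contradict the weight-monodromy conjecture for varieties. They show that its analogue for irreducible local systems over number fields cannot be proved from the action of a single decomposition group. We do not treat Theorems~\ref{thm:B} and~\ref{thm:C} for $\ell=p$.
\end{rmk}

\begin{rmk}
The patching technique that we use goes back to Harbater \cite{Har}. A related gluing of rank two objects at the cusps of thrice-punctured lines appears in Mochizuki's work on ordinary $p$-adic curves \cite{Moc}. The inequalities \eqref{eq:bound} have the same shape as the bounds of V.~Lafforgue \cite{VLaf} and Drinfeld--Kedlaya \cite{DK} on $p$-adic \emph{slopes} of irreducible local systems over finite fields. The sequences in Theorem~\ref{thm:C}\eqref{C2} are the score sequences of tournaments \cite{Lan}, although we do not use this.
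\end{rmk}

\subsection{Organization}
Section~\ref{sec:patching} contains the two patching statements that we need. We prove Theorem~\ref{thm:A} and Corollary~\ref{cor:belyi} in Section~\ref{sec:kummer}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:weights}, which can be read independently. The two parts are combined in Section~\ref{sec:tate}.

\subsection*{Notation and conventions}
A local field $K$ is non-archimedean, with ring of integers $\mcO$, uniformizer $\pi$ and residue field $k$ of cardinality $q$ and characteristic $p$. A $\Z_\ell$-local system has free stalks. Irreducibility always refers to $\Qlb$-coefficients.

We fix an arbitrary isomorphism $\iota\colon\Qlb\simeq\C$. An $\ell$-adic representation of $\Gal(K)$, de Rham if $\ell=p$, has an associated Weil--Deligne representation $(V,N)$. Its \emph{weights} are the real numbers $2\log_q|\iota\alpha|$, where $\alpha$ runs through the eigenvalues of a lift of the geometric Frobenius. They do not change under finite extensions of $K$. We write $W_{\leq c}V$ for the sum of the generalized eigenspaces of weight at most $c$. We say that $V$ is \emph{pure} of weight $\mu$ if its weights lie in $\mu+\Z$ and $N^i\colon\gr^W_{\mu+i}V\to\gr^W_{\mu-i}V$ is bijective for all $i\geq0$. Then $\mu$ is the mean of the weights, and direct summands of $V$ are pure of weight $\mu$.

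\section{Patching on the projective line}\label{sec:patching}

The material of this section is standard. We give proofs because we need it in all characteristics.

\subsection{Gluing along a circle}

\begin{notn}\label{not:discs}
Let $t$ be a coordinate on $\PP^1_K$. We consider the rigid analytic discs $D_+=\{|t|\leq1\}$ and $D_-=\{|t|\geq1\}$, the second one containing $\infty$, and the circle $A=D_+\cap D_-$.
\end{notn}

\begin{lemma}\label{lem:patch}
Let $\Sigma\subset\PP^1_K$ be a finite set of closed points disjoint from $A$. For each sign, let $\mcL_\pm$ be a $\Z_\ell$-local system on a dense open $X_\pm\subseteq\PP^1_K$, and let $f_\pm\colon D_\pm\to\PP^{1,\an}_K$ be an analytic map sending $D_\pm\setminus\Sigma$ to $X_\pm^{\an}$. Suppose that $f_+^*\mcL_+|_A\simeq f_-^*\mcL_-|_A$. Then there is a $\Z_\ell$-local system on the algebraic curve $\PP^1_K\setminus\Sigma$ whose restriction to $D_\pm\setminus\Sigma$ is $f_\pm^*\mcL_\pm$.
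\end{lemma}

\begin{proof}
Let $P_{\pm,n}\to\PP^1_K$ be the normalization of $\PP^1_K$ in the $\GL_r(\Z/\ell^n)$-torsor of bases of $\mcL_\pm/\ell^n$. The finite covers $f_\pm^*P_{\pm,n}$ of $D_\pm$ are identified over $A$, compatibly with the group actions and with the transition maps in $n$. They glue to finite covers of $\PP^{1,\an}_K$. By rigid GAGA for coherent sheaves (see \cite{FvdP}), these covers, actions and transition maps are algebraic. Over $\PP^1_K\setminus\Sigma$ they form a compatible system of torsors, as can be checked after analytification.
\end{proof}

\subsection{Connected sums}
In this subsection $\ell\neq p$. The following is a special case of Kisin's local constancy theorem \cite{Kis}.

\begin{lemma}\label{lem:kisin}
Let $\mcL$ be a $\Z_\ell$-local system on an open $X\subseteq\PP^1_K$ and let $x\in X(K)$. On a small closed disc around $x$, the local system $\mcL$ is isomorphic to the pullback of $\mcL_x$ from $\Spec K$.
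\end{lemma}

\begin{proof}
The isomorphisms between the two local systems modulo $\ell$ form a finite \'etale $X$-scheme with a $K$-point over $x$. It has a section over a small disc. The geometric monodromy of $\mcL$ on this disc is then a pro-$\ell$ group. Over the completed algebraic closure of $K$, a closed disc has trivial Picard group and $\ell$-divisible units, so it has no connected cyclic \'etale cover of degree $\ell$. The geometric monodromy on the disc is therefore trivial.
\end{proof}

\begin{dfn}
A $\Z_\ell$-representation of $\Gal(K)$ is \emph{realizable} if it is the stalk at a $K$-point of a geometrically irreducible $\Z_\ell$-local system on an open subset of $\PP^1_K$.
\end{dfn}

\begin{prop}\label{prop:sum}
Let $V$ and $V'$ be stalks at $K$-points of one and the same $\Z_\ell$-local system on an open subset of $\PP^1_K$. If $V$ is realizable, then so is $V'$.
\end{prop}

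\begin{proof}
Let $\mcL_-$ be a geometrically irreducible local system on $X_-$ with stalk $V$ at $x_-$. Let $\mcL_+$ be a local system on $X_+$ with stalks $V$ and $V'$ at $x_+$ and $x'\neq x_+$. By Lemma~\ref{lem:kisin} we can choose coordinates $t_\pm$ vanishing at $x_\pm$ such that $\mcL_\pm$ is defined and isomorphic to the pullback of $V$ on $\{|t_\pm|\leq1\}$, and such that $|t_+(x')|>1$. Define $f_-$ by $t_-=t$ and $f_+$ by $t_+=1/t$, and let $\Sigma$ consist of the preimages of the punctures. Lemma~\ref{lem:patch} gives a local system $\mcL$ having $V'$ as a stalk.

It remains to see that the geometric monodromy group of $\mcL$ contains that of $\mcL_-$. We work with Berkovich spaces over the completed algebraic closure of $K$ and fix a basis of the stalk at $t=1$. Let $P$ be the connected component of the torsor of bases of $\mcL_-/\ell^n$ containing this basis. Its stabilizer $\Gamma_n$ is the monodromy group of $\mcL_-/\ell^n$. As $P$ is split over $\{|t_-|\leq1\}$, its part $P'$ over $D_-\setminus\Sigma$ is obtained by removing finitely many open discs, each with a single boundary point. So $P'$ is connected, and it is stable under $\Gamma_n$. The component of the torsor of bases of $\mcL/\ell^n$ which contains $P'$ is then stable under $\Gamma_n$ too.
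\end{proof}

\section{Tate curves and Kummer extensions}\label{sec:kummer}

In this section $\ell$ is any prime different from $\car K$.

\subsection{Two local systems of rank two}

\begin{notn}
We let $\mcK$ be the Kummer local system on $\G_m$. It is the extension of $\Z_\ell$ by $\Z_\ell(1)$ whose stalk at $u$ is the Tate module of the $1$-motive $[\Z\to\G_m]$, $1\mapsto u$. We let $\mcE$ be the Tate module of the elliptic curve
\[
E_j\colon\quad Y^2+XY=X^3-\frac{36}{j-1728}X-\frac1{j-1728}
\]
over $\A^1\setminus\{0,1728\}$. This curve has invariant $j$ and discriminant $j^2/(j-1728)^3$ \cite[III.1.4]{Sil}. Finally, $Q(z)=z+744z^2+\cdots\in\Z[\![z]\!]$ is the series expressing the Tate parameter in terms of $z=1/j$.
\end{notn}

\begin{rmk}\label{rmk:stalks}
The Tate module of an elliptic curve over a local field is pure of weight $-1$, and both its weights are $-1$ in the case of good reduction. The representation $\mcK_u$ has weights $0$ and $-2$, it is semistable if $\ell=p$, and its monodromy operator is a non-zero multiple of the valuation of $u$. So it is pure if and only if $|u|\neq1$. It is split for $u=1$.
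\end{rmk}

\begin{lemma}\label{lem:tate}
Let $z$ be an invertible function on a $K$-affinoid, with $|z|<1$ everywhere. Then $(1/z)^*\mcE\simeq Q(z)^*\mcK$.
\end{lemma}

\begin{proof}
Over $\Z(\!(z)\!)$, both $E_{1/z}$ and the Tate curve with parameter $Q(z)$ are elliptic curves of invariant $1/z$, with equations of the form $Y^2+XY=X^3+a_4X+a_6$ where $a_4,a_6\in z\Z[\![z]\!]$. For such an equation, $c_4=1-48a_4$ and $c_6=-1+72a_4-864a_6$. The ratio of the two values of $c_6/c_4$ thus lies in $1+4z\Z[\![z]\!]$, and is a square. Hence the two curves are isomorphic over the fraction field of $\Z(\!(z)\!)$, and so over this normal ring itself. The $\ell^n$-torsion of the Tate curve is the Kummer extension attached to its parameter, compatibly in $n$ \cite[8.8]{KM}. We conclude by pulling back to the affinoid.
\end{proof}

\subsection{The example}\label{sec:example}
Let $x$ be the coordinate on $\A^1_K$. We use Notation~\ref{not:discs} with $t=\pi x$. Put
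\[
R=\mcO\langle t,t^{-1}\rangle,\qquad R_+=(t-1728\pi)\,\mcO\langle t\rangle,\qquad R_-=\mcO\langle t^{-1}\rangle,
\]
so that $R=R_+\oplus R_-$.

\begin{lemma}\label{lem:match}
There are $h\in\pi R_+$ and $g\in\pi R_-$ such that the functions
\[
j=\frac{x}{1+h}\quad\text{on }D_+,\qquad u=(1+g)\frac{(1-\pi^2x)^2}{x}\quad\text{on }D_-
\]
satisfy $Q(1/j)=u$ on $A$.
\end{lemma}

\begin{proof}
Write $Q(z)=z+\sum_{i\geq2}b_iz^i$. After multiplication by $x$, the equation becomes $\Theta(h,g)=0$, where
\[
\Theta(h,g)=(1+h)+\sum_{i\geq2}b_i\,(\pi/t)^{i-1}(1+h)^i-(1+g)(1-\pi t)^2\in R.
\]
We have $\Theta(0,0)\in\pi R$. For $h',g'\in\pi^nR$ with $n\geq1$ we have
\[
\Theta(h+h',g+g')\equiv\Theta(h,g)+h'-g'\pmod{\pi^{n+1}}.
\]
If $\Theta(h,g)=\pi^n(a_++a_-)$ with $a_\pm\in R_\pm$, we take $h'=-\pi^na_+$ and $g'=\pi^na_-$. This gains one power of $\pi$, and the process converges.
\end{proof}

\begin{cons}\label{cons:L}
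Let $\Sigma=\{0,1728,\pi^{-2},\infty\}$, in the coordinate $x$. It is disjoint from $A$. The function $\pi j=t/(1+h)$ is congruent to $t$ modulo $\pi$, so it is an automorphism of $D_+$. It fixes the points $t=0$ and $t=1728\pi$. Hence $j$ maps $D_+\setminus\Sigma$ to $\A^1\setminus\{0,1728\}$. The function $u$ has a double zero at $\pi^{-2}$ and a simple pole at $\infty$, and it maps $D_-\setminus\Sigma$ to $\G_m$. By Lemmas~\ref{lem:tate} and~\ref{lem:match}, the local systems $j^*\mcE$ and $u^*\mcK$ are isomorphic on $A$. We let $\LL$ be the local system on $X=\PP^1_K\setminus\Sigma$ obtained from them by Lemma~\ref{lem:patch}.
\end{cons}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Property \eqref{A2} holds by construction, since $j$ and $u$ do not depend on $\ell$.

\medskip\noindent\emph{Step 1: the impure stalks.}
For $|\pi|^{-1}\leq|x|\leq|\pi|^{-2}$ we have $|u|\leq|x|^{-1}<1$. For $|x|>|\pi|^{-2}$ we have $|u|=|\pi^4x|$. By Remark~\ref{rmk:stalks}, the stalk at $x$ is impure exactly when $|x|=|\pi|^{-4}$. If we put $x=\pi^{-4}\tau^{-1}$, the equation $u=1$ becomes
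\[
\tau=(1+g)(1-\pi^2\tau)^2,
\]
with $g$ evaluated at $t^{-1}=\pi^3\tau$. The right-hand side lies in $1+\pi\mcO\langle\tau\rangle$, so Hensel's lemma provides a solution $\tau\in1+\pi\mcO$. This gives the point $x_0$ and proves \eqref{A3}.

\medskip\noindent\emph{Step 2: the determinant.}
The local system $(\det\LL)(-1)$ is trivial on $D_+\setminus\Sigma$ and on $D_-\setminus\Sigma$. As $A$ is connected, it is trivial on $X^{\an}$, and hence on $X$.

\medskip\noindent\emph{Step 3: the monodromy group.}
Let $G\subseteq\SL_2$ be the identity component of the Zariski closure of the geometric monodromy. Since $u$ has a simple pole at $\infty$, the group $G$ contains a non-trivial unipotent element. Suppose that $G\neq\SL_2$. Then $G$ is solvable and stabilizes exactly one line, which is defined over $\Q_\ell$. The group $\pi_1(X)$ normalizes $G$, so it acts on this line through a character $\chi$.

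Choose $m\geq1$ such that $\chi^m$ takes values in a torsion-free pro-$\ell$ group. The maximal abelian pro-$\ell$ quotient of the geometric fundamental group of $X$ is a sum of copies of $\Z_\ell(1)$, whose $\Gal(K)$-coinvariants are finite. Hence $\chi^m$ is a character of $\Gal(K)$. At $x_0$ the character $\chi$ is trivial or cyclotomic. It follows that the stalk at every $K$-point has $0$ or $-2$ among its weights.

On the other hand, $1727$ and $1729$ are coprime, so there is $x_1\in\{\pm1\}$ such that $x_1-1728$ is a unit. As $j(x_1)\equiv x_1$ modulo $\pi$, the curve $E_{j(x_1)}$ has good reduction, and both weights of $\LL_{x_1}$ are $-1$. This contradiction proves \eqref{A1}.
\end{proof}

\subsection{The thrice-punctured line}\label{sec:belyi}

\begin{proof}[Proof of Corollary~\ref{cor:belyi}]
Take $K=\Q_p$ and $\pi=p$, so that $X$ is defined over $\Q$. Let $B=\PP^1\setminus\{0,1,\infty\}$. By Belyi's theorem \cite{Bel} there are a dense open $X'\subseteq X$ and a finite \'etale map $\beta\colon X'\to B$. We enlarge $K$ so that the Galois closure $\widetilde X$ of $\beta$ is geometrically connected, and we extend the coefficients to $\Qlb$.

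The pullback of $\beta_*\LL$ to $\widetilde X$ is a sum $\bigoplus_i\LL_i$ of pullbacks of $\LL$. Each $\LL_i$ is geometrically irreducible with determinant $\Qlb(1)$. The space of geometric morphisms $\LL_i\to\LL_{i'}$ is therefore zero or a line spanned by an isomorphism. Taking determinants, we see that $\Gal(K)$ acts on such a line through $\{\pm1\}$. After enlarging $K$ again, all geometric endomorphisms of $\beta_*\LL$ are thus defined over $K$. Since $\beta_*\LL$ is geometrically semisimple, it is a direct sum of geometrically irreducible local systems on $B_K$. The pullback of each of them is a sum of some of the $\LL_i$. So its stalks are de Rham if $\ell=p$, and have mean weight $-1$.

If all these stalks were pure, the stalks of $\beta_*\LL$ would be pure of weight $-1$. But we can choose $x\in X'(K)$ with $|x|=|p|^{-4}$, and then the impure representation $\LL_x$ is a direct summand of the stalk at $\beta(x)$.
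\end{proof}

\section{Weights of stalks}\label{sec:weights}

From now on $\ell\neq p$. The weights of the stalks of a local system change from point to point. We show that they change by operations which preserve the amount by which \eqref{eq:bound} fails, and that any failure produces a sub-local system.

\subsection{The excess of a family of weights}

\begin{dfn}
Let $w=(w_1,\dots,w_r)\in\R^r$, in any order, and let $\mu$ be its mean. For $I\subseteq\{1,\dots,r\}$ put
\[
e_w(I)=\sum_{i\in I}(w_i-\mu)-|I|\,(r-|I|).
\]
The \emph{excess} of $w$ is $e(w)=\max_Ie_w(I)\geq0$. We let $d(w)$ be the least cardinality of a subset at which the maximum is attained, and we put $c(w)=\mu+r-2d(w)$.
\end{dfn}

The inequalities \eqref{eq:bound} say that $e(w)=0$. If $e(w)>0$, then $0<d(w)<r$.

\begin{dfn}
A \emph{string} is a sequence $(m-1,m-3,\dots,1-m)$ with $m\geq1$. A \emph{block} of $w$ is a maximal set of indices on which $w$ is constant. We say that $w+\delta$ is a \emph{spreading} of $w$ if the restriction of $\delta$ to each block of $w$ is a union of strings.
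\end{dfn}

\begin{lemma}\label{lem:excess}
Let $w\in\R^r$.
\begin{enumerate}
\item\label{ex1} If $e(w)>0$, the only maximizer of $e_w$ of cardinality $d(w)$ is $I(w)=\{i:w_i>c(w)\}$.
\item\label{ex2} A spreading $w'$ of $w$ has the same mean as $w$ and the same invariants $e$, $d$ and $c$. If $e(w)>0$, then $I(w')=I(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a maximizer of cardinality $d$. Removing an element $i$ of $I$ does not increase $e_w$, so $w_i-\mu\geq r-2d+1$. Adding an element $i\notin I$ does not increase it either, so $w_i-\mu\leq r-2d-1$. This proves \eqref{ex1}.

Let $w'=w+\delta$ be a spreading and let $B$ be a block of $w$, of cardinality $b$. The sum of $\delta$ over $B$ is zero. Hence the means agree, and $e_{w'}=e_w$ on unions of blocks. The sum of $a$ entries of a string of length $m$ is at most $a(m-a)$. Adding over the strings, we find that the sum of $\delta$ over a subset of $B$ of cardinality $a$ is at most $a(b-a)$. Now let $I$ be any subset and put $a=|I\cap B|$. A direct computation gives
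\[
e_{w'}(I)-\Bigl(1-\frac ab\Bigr)e_{w'}(I\setminus B)-\frac ab\,e_{w'}(I\cup B)=\sum_{i\in I\cap B}\delta_i-a(b-a)\leq0.
\]
If $I$ maximizes $e_{w'}$ and $0<a<b$, it follows that $I\setminus B$ is a maximizer as well. So the maximizers of $e_{w'}$ of least cardinality are unions of blocks. The same holds for $e_w$, by taking $\delta=0$. The two functions thus have the same maximum and the same maximizers of least cardinality.
\end{proof}

\subsection{Weight filtrations on a regular model}
We use the following results on a $\Qlb$-local system $\mcF$ on a smooth curve over a finite field.
\begin{enumerate}
\item[(F1)] If $\mcF$ has rank one, some tensor power of it is geometrically constant \cite[1.3.4]{Del}.
\item[(F2)] The irreducible constituents of $\mcF$ are pointwise $\iota$-pure, by (F1) and \cite[Th\'eor\`eme VII.6]{Laf}. Hence $\mcF$ has a functorial filtration by sub-local systems $W_{\leq c}\mcF$, $c\in\R$, with $\gr^W_c\mcF$ pointwise $\iota$-pure of weight $c$ \cite[3.4.1]{Del}.
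\item[(F3)] If $\mcF$ is pointwise $\iota$-pure of weight $c$, its local Galois representation at any point of the smooth compactification is pure of weight $c$ \cite[1.8.4]{Del}. In particular, the weights of this representation are obtained by adding $c$ to a union of strings.
\end{enumerate}

\begin{notn}\label{not:model}
Let $Y$ be a smooth connected curve over $K$. Let $\mcL$ be a $\Qlb$-local system of rank $r$ on $Y$ having a lattice which is trivial modulo $\ell^2$. Its monodromy group is then pro-$\ell$, and the quasi-unipotent elements of this group are unipotent.

By resolution of singularities for surfaces \cite{Lip}, we can write $Y=\mcY\setminus\Delta$, where $\mcY$ is regular, proper and flat over $\mcO$ and $\Delta$ is a strict normal crossings divisor. The reduced special fiber $Z\subseteq\Delta$ is connected. For any point $s\in Z$, closed or not, we put
\[
Y_s=Y\times_{\mcY}\Spec\mcO^h_{\mcY,s}.
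\]
A \emph{flag} $(s,\eta)$ consists of the generic point $\eta$ of a component $C$ of $Z$ and a closed point $s\in C$. We let $Y_{s,\eta}$ be the generic point of the henselization of $\Spec\mcO^h_{\mcY,s}$ at the prime defining $C$. It maps to both $Y_s$ and $Y_\eta$.
\end{notn}

\begin{cons}\label{cons:closed}
Let $s\in Z$ be closed, lying on $a\in\{1,2\}$ components of $\Delta$, and let $q_s=|k(s)|$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the group $\pi_1(Y_s)$ acts on $\mcL$ through an extension of $\Gal(k(s))$ by the inertia group $\Z_\ell(1)^a$. Let $\Phi$ be a lift of the geometric Frobenius. Every element of inertia is conjugate to its $q_s$-th power, so it acts quasi-unipotently, hence unipotently. Its logarithm $N$ satisfies $\Phi N\Phi^{-1}=q_s^{-1}N$, so $N$ lowers the weights of $\Phi$ by $2$.

Therefore the weights of $\Phi$ define a filtration $W^s$ of $\mcL|_{Y_s}$ by sub-local systems, with unramified graded pieces. It does not depend on $\Phi$, and neither does the family of weights $w(s)$. If a closed point $y\in Y$ specializes to $s$, then $\Spec K(y)\to Y$ factors through $Y_s$. So $\mcL_y$ has weights $w(s)$, and $W^s$ induces its weight filtration.
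\end{cons}

\begin{cons}\label{cons:generic}
Let $\eta$ be the generic point of a component $C$ of $Z$. The group $\pi_1(Y_\eta)$ acts through an extension of $\Gal(k(C))$ by $\Z_\ell(1)$. We split this extension by choosing $\ell$-power roots of a uniformizer $f$ at $\eta$. The resulting representation of $\Gal(k(C))$ is unramified at all points of $C$ where $f$ is a local equation of $\Delta$. It is thus a local system $\mcF$ on a dense open subset of $C$. Inertia acts unipotently, and its logarithm is a morphism $\mcF(1)\to\mcF$, which maps $W_{\leq c}\mcF$ into $W_{\leq c-2}\mcF$.

The filtration of (F2) is therefore stable under $\pi_1(Y_\eta)$, and inertia acts trivially on its graded pieces. We denote this filtration of $\mcL|_{Y_\eta}$ by $W^\eta$. We let $w(\eta)$ be the family in which $c$ is repeated as many times as the rank of $\gr^{W^\eta}_c$.
\end{cons}

\begin{lemma}\label{lem:flag}
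Let $(s,\eta)$ be a flag. Then $w(s)$ and $w(\eta)$ have the same mean and the same invariants $e$, $d$ and $c$. If $e>0$, then $W^s_{\leq c}$ and $W^\eta_{\leq c}$ have rank $r-d$ and agree on $Y_{s,\eta}$.
\end{lemma}

\begin{proof}
Let $\Phi\in\pi_1(Y_{s,\eta})$ lift the geometric Frobenius of $k(s)$. The group $\pi_1(Y_{s,\eta})$ acts on the graded pieces of $W^\eta$ through the decomposition group of $k(C)$ at $s$. Number the eigenvalues of $\Phi$ according to the graded piece in which they occur. With this numbering, (F3) says that $w(s)$ is a spreading of $w(\eta)$, and the first claim follows from Lemma~\ref{lem:excess}.

If $e>0$, the same lemma gives $I(w(s))=I(w(\eta))$. This means that $\Phi$ has weights at most $c$ on $W^\eta_{\leq c}$, and weights greater than $c$ on the quotient by it. Hence $W^\eta_{\leq c}=W^s_{\leq c}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose given a sub-local system $\mcW_s\subseteq\mcL|_{Y_s}$ for every point $s\in Z$, such that $\mcW_s$ and $\mcW_\eta$ agree on $Y_{s,\eta}$ for every flag. Then the $\mcW_s$ are the restrictions of a sub-local system of $\mcL$.
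\end{lemma}

\begin{proof}
The finitely many $\mcW_\eta$, and hence all the $\mcW_s$, are defined over a common finite extension of $\Q_\ell$. Choose a lattice $\Lambda\subset\mcL$ over its ring of integers. Let $\mcG$ be the finite locally constant sheaf of submodules of $\Lambda/\ell^n$. The image of $\mcW_s\cap\Lambda$ is a section $\sigma_s$ of $\mcG$ over $Y_s$. It suffices to show that the $\sigma_s$ come from a section over $Y$. Such a section is unique as $Y$ is connected, so we can then pass to the limit over $n$.

For $s$ closed, $\sigma_s$ extends to a section over $Y\times_{\mcY}\mcV_s$ for some \'etale neighborhood $\mcV_s$ of $s$. We may assume that all components of the special fiber of $\mcV_s$ pass through $s$. By hypothesis, this section agrees with the relevant $\sigma_\eta$ over the henselization at the generic point of each of these components. It follows that the sections attached to $s$ and $s'$ agree over every connected component of $\mcV_s\times_{\mcY}\mcV_{s'}$ which meets the special fiber, since such a component is integral.

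We obtain a global section of $(\nu_*\mcG)|_Z$, where $\nu\colon Y\to\mcY$ is the inclusion. As $\mcY$ is proper over a henselian local ring, the proper base change theorem for sheaves of sets \cite[XII]{SGA4} gives $H^0(Z,(\nu_*\mcG)|_Z)=H^0(\mcY,\nu_*\mcG)=H^0(Y,\mcG)$.
\end{proof}

\subsection{The bound}\label{sec:bound}
We first prove a statement for arbitrary local systems on curves.

\begin{prop}\label{prop:rigid}
Let $\mcL$ be a $\Qlb$-local system of rank $r$ on a smooth connected curve $X$ over $K$. The mean and the invariants $e$, $d$, $c$ of the weights of $\mcL_x$ do not depend on the closed point $x$. If $e>0$, there is a sub-local system of $\mcL$ of rank $r-d$ whose stalk at every $x$ is $W_{\leq c}\mcL_x$.
\end{prop}

\begin{proof}
Let $Y\to X$ be a connected finite Galois cover trivializing a lattice modulo $\ell^2$, and use Notation~\ref{not:model}. Every closed point of $Y$ specializes to a closed point of $Z$, and $Z$ is connected. The first claim thus follows from Construction~\ref{cons:closed} and Lemma~\ref{lem:flag}. If $e>0$, Lemmas~\ref{lem:flag} and~\ref{lem:glue} give a sub-local system of $\mcL|_Y$ whose stalk at every closed point $y$ is $W_{\leq c}\mcL_y$. This description is invariant under the Galois group of $Y/X$, so the sub-local system descends to $X$.
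\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X$ be the variety and $n\geq1$ its dimension. (If $n=0$, then $r=1$ and there is nothing to prove.) We are free to replace $K$ by a finite extension, so we assume that $x$ is rational.

\medskip\noindent\emph{Step 1: reduction to curves.}
The geometric monodromy group $\Gamma$ is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. Let $X'\to X_{\overline K}$ be the corresponding connected cover. Shrinking $X$ around $x$ does not change $\Gamma$, so we may assume that there is an \'etale map $X\to\A^n$ sending $x$ to $0$. The blow-up of $X'$ at the preimage of $0$ is connected and smooth over the space $\PP^{n-1}$ of lines through $0$, and has a section. Its general fiber is therefore connected.

The preimage in $X$ of a general line through $0$ is thus a smooth curve through $x$ with connected preimage in $X'$. The geometric monodromy group of $\mcL$ on this curve surjects onto the Frattini quotient of $\Gamma$, so it equals $\Gamma$. We may therefore assume that $X$ is a curve.

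\medskip\noindent\emph{Step 2: proof of \eqref{B1}.}
If \eqref{eq:bound} fails at $x$, then $e>0$ and $0<d<r$. Proposition~\ref{prop:rigid} then contradicts irreducibility.

\medskip\noindent\emph{Step 3: proof of \eqref{B2}.}
We keep the cover $Y$ used in Proposition~\ref{prop:rigid}. Let $s\in Z$ be a closed point at which the two weights differ. Write $\alpha_1,\alpha_2$ for the Frobenius eigenvalues, with $\alpha_1$ of larger weight, and put
\[
\gamma(s)=(\alpha_1/\alpha_2)^{1/[k(s):k]}\in\Qlb^\times\otimes\Q.
\]
If \eqref{B2} fails, there is such a point with $\gamma(s)\neq q$. Let $C$ be a component of $Z$ through $s$, with generic point $\eta$. Suppose that $W^\eta$ has a single graded piece. By (F3) its local representation at $s$ is pure, so either its two weights are equal, or its monodromy operator is non-zero and $\gamma(s)=q$. Both are excluded.

Hence $W^\eta$ has two graded pieces of rank one. By (F1), at every closed point $s'\in C$ the two weights differ, $\gamma(s')=\gamma(s)$, and the rank one steps of $W^{s'}$ and $W^\eta$ agree. Since $Z$ is connected, this holds on every component. By Lemma~\ref{lem:glue} the rank one steps form a sub-local system on $Y$. It descends to $X$ as before, which contradicts irreducibility.
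\end{proof}

\section{Stalks which are sums of Tate twists}\label{sec:tate}

We now realize the spreadings of Section~\ref{sec:weights} by symmetric powers of $\LL$.

\begin{dfn}
We consider finite multisets in $\frac12\Z$. An \emph{elementary move} replaces $m$ copies of a number $a$ by
\[
a-\tfrac{m-1}2,\quad a-\tfrac{m-1}2+1,\quad\dots,\quad a+\tfrac{m-1}2,
\]
or does the reverse. Two multisets are \emph{equivalent} if they are related by a chain of elementary moves.
\end{dfn}

\begin{lemma}\label{lem:moves}
Let $n_1\leq\dots\leq n_r$ be integers with $n_1+\dots+n_d\geq\binom d2$ for all $d$, and with equality for $d=r$. Then $\{n_1,\dots,n_r\}$ is equivalent to $\{0,1,\dots,r-1\}$.
\end{lemma}

\begin{proof}
We first check that, for integers $a\leq b$,
\begin{equation}\label{eq:derived}
\{a,b\}\sqcup\{a,a+1,\dots,b\}\quad\text{is equivalent to}\quad\{a-1,a,\dots,b+1\}.
\end{equation}
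For $a=b$ this is an elementary move. Otherwise let $m=b-a+1$ and $c=(a+b)/2$. Collapse $\{a,\dots,b\}$ to $m$ copies of $c$, and expand $m-2$ of them to $\{a+1,\dots,b-1\}$. We now have $\{a,\dots,b\}\sqcup\{c,c\}$. Collapse the first part and expand all $m+2$ copies of $c$.

The inequalities in the statement say that $w=(-2n_i)$ has excess zero. By Lemma~\ref{lem:excess} this is preserved by elementary moves. Only finitely many integer sequences satisfy the hypotheses, and applying \eqref{eq:derived} from left to right increases $\sum n_i^2$. It is therefore enough to show that \eqref{eq:derived} can be applied unless all the numbers $\epsilon_i=n_i-(i-1)$ vanish.

The partial sums of the $\epsilon_i$ are non-negative and their total is zero. If they do not all vanish, there are $i<i'$ with $\epsilon_i\geq1$ and $\epsilon_{i'}\leq-1$. The steps $\epsilon_{s+1}-\epsilon_s=n_{s+1}-n_s-1$ are at least $-1$, and those between $i$ and $i'$ add up to at most $-2$. So there are two steps equal to $-1$, at $s<s'$ say, with only zero steps between them. Then $n_s,\dots,n_{s'+1}$ has the form of the left-hand side of \eqref{eq:derived}.
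\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The representation $\bigoplus\Q_\ell(n_i)$ has weights $-2n_i$, with mean $1-r$. For these weights, \eqref{eq:bound} is the same as \eqref{C2}. So \eqref{C1} implies \eqref{C2} by Theorem~\ref{thm:B}.

For the converse, let $\LL$ be as in Construction~\ref{cons:L}. The function $j$ takes every integral value in $\overline K$. So there is a closed point $x_2\in X$ whose stalk is the Tate module of an elliptic curve with potentially good supersingular reduction. We base change to a finite extension of $K$ over which $x_2$ is rational and the Galois group acts on $\LL_{x_2}$ through a scalar character $\theta$. Then $\theta^2$ is the cyclotomic character, and we write $\Z_\ell(a)$ for $\theta^{2a}$ when $a\in\frac12\Z$.

For $a\in\frac12\Z$ and $m\geq1$, the stalks of $(\Sym^{m-1}\LL)(a-\frac{m-1}2)$ at $x_2$ and at $x_0$ are
\[
\Z_\ell(a)^{\oplus m}\qquad\text{and}\qquad\bigoplus_{i=0}^{m-1}\Z_\ell\bigl(a-\tfrac{m-1}2+i\bigr).
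\]
We may add to this local system any sum of constant twists. By Proposition~\ref{prop:sum}, the realizability of $\bigoplus\Z_\ell(a_i)$ therefore depends only on the equivalence class of the multiset $\{a_i\}$. The multiset $\{0,\dots,r-1\}$ gives a realizable representation, namely the stalk at $x_0$ of $\Sym^{r-1}\LL$, which is geometrically irreducible by Theorem~\ref{thm:A}. We conclude by Lemma~\ref{lem:moves}.
\end{proof}

\end{document}
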